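\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\K}{\mathcal K}
\newcommand{\GG}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\onto}{\twoheadrightarrow}

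\title[Simon's conjecture for handlebody-knots]{Simon's conjecture for atoroidal handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated group with first Betti number $g$ maps onto only finitely many groups of atoroidal genus $g$ handlebody-knots, and that only finitely many kernels occur. This is a higher genus counterpart of Simon's conjecture, proved for knots by Agol and Liu. It follows that simplifying tangle replacements, performed on arbitrary spines of a given handlebody-knot, lead to only finitely many atoroidal handlebody-knots. The main new tool is a Freiheitssatz for cyclic splittings of convex cocompact Kleinian groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{genus $g$ handlebody-knot} is a handlebody $V$ of genus $g$ lying in the oriented $3$-sphere $\sphere$, considered up to orientation-preserving homeomorphisms of $\sphere$. Its \emph{group} $\pi(V)$ is the fundamental group of its exterior $E(V)$. We call $V$ \emph{atoroidal} if no torus in $E(V)$ is incompressible.

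Bellettini-Paolini-Paolini-Wang \cite{BPPW} ask what a local change of a spine does to a handlebody-knot. Their local changes are \emph{tangle replacements}: a spine meets a $3$-ball $B$ in a tangle $\alpha$, and $\alpha$ is exchanged for a homeomorphic tangle $\beta$ with the same endpoints, so that a handlebody-knot $V_\alpha$ turns into $V_\beta$. They answer the question for a ball around one vertex of a particular handcuff graph. Here we consider all spines and all genera, and ask how many handlebody-knots can be reached by changes that simplify.

Say that $\alpha$ \emph{simplifies} to $\beta$ if some self-map of $B$ fixes $\partial B$ pointwise, carries a regular neighborhood of $\alpha$ homeomorphically onto one of $\beta$, and sends the exterior of $\alpha$ to that of $\beta$. Untying a local knot is the basic example. Write $V\succeq W$ if some self-map of $\sphere$ restricts to an orientation-preserving homeomorphism $V\to W$ and sends $E(V)$ to $E(W)$. This relation is transitive, and a simplification gives $V_\alpha\succeq V_\beta$. Since maps of degree one are surjective on fundamental groups, $V\succeq W$ yields an epimorphism $\pi(V)\onto\pi(W)$. We are thus led to the following.

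\begin{question}\label{ques:simon}
Does the group of a handlebody-knot map onto only finitely many groups of handlebody-knots of the same genus?
\end{question}

In genus one this is Simon's conjecture from the 1970s \cite[Problem 1.12(D)]{Kir}. It was proved for $2$-bridge knots by Boileau-Boyer-Reid-Wang \cite{BBRW} and in general by Agol-Liu \cite{AL}, who show that any finitely generated group with first Betti number one maps onto only finitely many knot groups. More recently, S\'anchez-Peralta \cite{San} proved that epimorphisms of knot groups do not increase the Seifert genus. The analogous finiteness fails for links, as the group of the trivial $2$-component link maps onto every $2$-bridge link group. For $g\geq2$, epimorphisms onto the group of the trivial handlebody-knot were studied by Jaco-McMillan \cite{JM}, but we know of no earlier finiteness theorem for epimorphisms. Our main result answers Question \ref{ques:simon} for atoroidal targets in every genus.

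\begin{theorem}\label{teo:main}
Let $G$ be a finitely generated group with $b_1(G)=g$. Then there are only finitely many normal subgroups $N\lhd G$ such that $G/N$ is isomorphic to the group of an atoroidal genus $g$ handlebody-knot.
\end{theorem}

The targets include all hyperbolic handlebody-knots and all those classified in \cite{BPPW}. They may be reducible or have essential annuli in their exteriors. The theorem bounds the number of kernels, and not only the number of isomorphism types of quotients.

\begin{corollary}\label{cor:finite}
Let $V$ be any genus $g$ handlebody-knot.
\begin{enumerate}[label=(\roman*)]
\item\label{itm:exteriors} The atoroidal genus $g$ handlebody-knots $W$ admitting an epimorphism $\pi(V)\onto\pi(W)$ have only finitely many exteriors, up to homeomorphism.
\item\label{itm:knots} Only finitely many atoroidal handlebody-knots $W$ satisfy $V\succeq W$. In particular, only finitely many arise from $V$ by sequences of simplifying tangle replacements, even if the spine is chosen anew at each step.
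\end{enumerate}
\end{corollary}

In \ref{itm:exteriors} one cannot count handlebody-knots in place of exteriors, since infinitely many may share one exterior; see Motto \cite{Mot} and Lee-Lee \cite{LL}. For closed $3$-manifolds, finiteness of the targets of degree one maps is a theorem of Liu \cite{Liu}.

Agol and Liu factor an epimorphism through a drilled manifold, and reach a contradiction because the group of that manifold has very few subgroups with first Betti number one. For $g\geq 2$ subgroups with first Betti number $g$ are abundant, so this step is unavailable. We replace it with the following Freiheitssatz, in which $\chi$ is the Euler characteristic.

\begin{theorem}\label{teo:amalgam}
Let $W$ be an atoroidal handlebody-knot of genus at least two. Suppose $\pi(W)$ is generated by finitely generated subgroups $A,B$, and $A\cap B$ contains a maximal cyclic subgroup $C\neq1$ of $A$. If $\chi(A)+\chi(B)\geq\chi(\pi(W))$, then $\pi(W)=A*_CB$.
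\end{theorem}

Theorem \ref{teo:freiheit} gives the version for graphs of groups; for related results on free groups, see Louder-Wilton \cite{LW}. The proof compares two twisted cohomology groups. It combines the bending cocycles of Johnson-Millson \cite{JoMi}, cocycles built from Poincar\'e series as in Bers \cite{Ber67}, and virtual retractions.

To prove Theorem \ref{teo:main}, we pass to a limit group in the sense of Sela \cite{Sel}, as Groves-Hull-Liang \cite{GHL} do for $3$-manifold groups. The Freiheitssatz transports a splitting of the limit group to the targets, where it is realized by annuli. Making these annuli short forces the vertex groups to converge to Kleinian groups, and a count of Betti numbers and dimensions then shows that the kernels stabilize.

We do not settle Question \ref{ques:simon} for toroidal targets; see Remark \ref{rem:toroidal}.

\subsection*{Conventions}
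Betti numbers are rational. Groups act on simplicial trees without inversions. An \emph{abelian splitting} is a non-trivial action on such a tree with abelian, possibly trivial, edge stabilizers. It is \emph{relative} to a family of subgroups if each of them fixes a vertex. We fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Limits are taken along $\omega$, and ``almost all $n$'' refers to $\omega$. We write $\g$ for $\mathfrak{sl}_2(\C)$ with the adjoint action, and view it as the space of holomorphic vector fields on the Riemann sphere.

\section{Epimorphisms onto handlebody-knot groups}\label{sec:epi}

\subsection{The group of $V$}
Let $\K$ be the class of groups without $\Z^2$ subgroups that are fundamental groups of compact orientable irreducible $3$-manifolds with non-empty boundary. Put $r(\Gamma):=1-\chi(\Gamma)$. If $V$ is an atoroidal genus $g$ handlebody-knot, then $\pi(V)\in\K$ by the torus theorem, and $r(\pi(V))=g$. We use the following facts about $\Gamma\in\K$; see \cite{AFW,Kap}.

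\begin{enumerate}[label=(K\arabic*)]
\item\label{K:kleinian} Finitely generated subgroups of $\Gamma$ belong to $\K$. By Thurston's hyperbolization theorem, $\Gamma$ is isomorphic to a convex cocompact subgroup of $\PSL$ with non-empty domain of discontinuity $\Omega$. It is torsion-free and word hyperbolic, and it lifts to $\SL(\C)$.
\item\label{K:euler} $\Gamma$ has an aspherical presentation of deficiency $r(\Gamma)$, so $r(\Gamma)\leq b_1(\Gamma)$. Moreover $r(\Gamma)\geq1$ if $\Gamma\neq1$, and $r(\Gamma)\geq2$ if $\Gamma$ is non-abelian.
\item\label{K:retract} Every finitely generated subgroup of $\Gamma$ is quasiconvex. By Agol \cite{Ago} and Haglund-Wise \cite{HW}, it is a retract of a finite index subgroup, and hence is separable.
\end{enumerate}

\begin{lemma}\label{lm:vanishing}
If $A\subset\PSL$ is finitely generated, discrete and torsion-free, and contains no $\Z^2$, then $H^2(A;\g)=0$.
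\end{lemma}
\begin{proof}
We may assume $A$ is non-abelian. By tameness, $\HH/A$ is the interior of a compact manifold $M$. Menal-Ferrer and Porti \cite[Theorem 0.1]{MP} prove that $H^2(M;\g)\cong H^2(\partial M;\g)$, and the latter is dual to $H^0(\partial M;\g)$. Each component of $\partial M$ has genus at least two, so its first homology has image of rank at least two in $H_1(M)$. Its fundamental group therefore has non-abelian image in $A$, and fixes no non-zero vector of $\g$.
\end{proof}

\subsection{Cyclic splittings}
Throughout this subsection $\Gamma\in\K$ is non-abelian, and is realized as in \ref{K:kleinian}. Values of quadratic differentials at a point of $\Omega$ are read in a fixed local coordinate. To an axis $\ell$ with endpoints $x,y$ we attach
\[
q_\ell:=\frac{(x-y)^2\,dz^2}{(z-x)^2(z-y)^2},
\qquad\text{so that } h_*q_\ell=q_{h\ell}\text{ for } h\in\PSL.
\]

Given a subgroup $A\subset\Gamma$ and a character $\xi:A\to U(1)$, let $\g_\xi:=\g\otimes\xi$. Suppose $C=\langle c\rangle\subset A$ is infinite, with axis $\ell$. Choose the generator $c$ and a coordinate so that $c(\zeta)=\lambda\zeta$ with $|\lambda|>1$, and put $X_\ell:=\zeta\partial_\zeta$. The eigenvalues of $c$ on $\g_\xi$ are $\xi(c)$ and $\xi(c)\lambda^{\pm1}$. Hence $H^1(C;\g_\xi)=\g_\xi/(c-1)\g_\xi$ vanishes if $\xi(c)\neq1$, and is spanned by $X_\ell$ if $\xi(c)=1$. In the second case, the coefficient of $X_\ell$ in the restriction of a class of $H^1(A;\g_\xi)$ is called its \emph{period} on $C$.

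\begin{lemma}\label{lm:periods}
Let $p\in\Omega$.
\begin{enumerate}[label=(\roman*)]
\item\label{itm:converge} For every axis $\ell$ of $\Gamma$, the sum $\sum_{\ell'\in\Gamma\ell}|q_{\ell'}(p)|$ is finite.
\item\label{itm:class} There is a class $u_p\in H^1(A;\g_\xi)$ whose period on every infinite cyclic subgroup $C\subset A\cap\ker\xi$, with axis $\ell$, is
$\sum_{aC\in A/C}\xi(a)^{-1}q_{a\ell}(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the $\Gamma$-module of rational quadratic differentials whose poles are simple and lie in the limit set. Each $q\in\mathcal Q$ is integrable, and $p$ has a neighborhood in $\Omega$ with disjoint $\Gamma$-translates. The mean value inequality gives $\sum_{h\in\Gamma}|h_*q(p)|<\infty$. Thus
\[
\Theta_p(q):=\sum_{a\in A}\xi(a)^{-1}\,a_*q(p)
\]
is defined, and $\Theta_p(a_*q)=\xi(a)\Theta_p(q)$ for $a\in A$.

For a triple $\tau=\{x,y,w\}$ of distinct limit points, set
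\[
K_\tau:=\frac{(\zeta-x)(\zeta-y)(\zeta-w)}{(z-\zeta)(z-x)(z-y)(z-w)}\;\partial_\zeta\otimes dz^2 .
\]
As a differential in $z$, it is characterized by having simple poles at $\zeta,x,y,w$ only, with residue one at $\zeta$. So a M\"obius map $h$, acting on both variables, sends $K_\tau$ to $K_{h\tau}$. In a difference $K_{\tau'}-K_\tau$ the pole at $z=\zeta$ cancels, and what remains is a quadratic polynomial in $\zeta$, that is, an element of $\g\otimes\mathcal Q$. Therefore $u(h):=K_{h\tau}-K_\tau$ is a cocycle $\Gamma\to\g\otimes\mathcal Q$ whose class does not depend on $\tau$. Let $u_p$ be the class of $(\mathrm{id}\otimes\Theta_p)\circ u|_A$.

To compute a period, normalize $c(\zeta)=\lambda\zeta$ and take $\tau=\{0,\infty,w\}$. Then
\[
u(c)=X_\ell\otimes q,\qquad q=\frac1z\Big(\frac1{z-w}-\frac1{z-\lambda w}\Big)dz^2 .
\]
The series $\sum_{k\in\Z}c^k_*q$ telescopes to $dz^2/z^2=q_\ell$. Grouping the terms of $\Theta_p(q)$ by cosets of $C$ gives \ref{itm:class}. The same identity, with $c$ a generator of $\Stab_\Gamma(\ell)$, gives \ref{itm:converge}.
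\end{proof}

\begin{definition}\label{def:clean}
An action on a tree with finite quotient and finitely generated vertex stabilizers is \emph{clean} if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item All edge stabilizers are trivial.
\item All edge stabilizers are infinite cyclic, and there is an invariant set $\mathcal V$ of vertices, containing exactly one end of each edge, such that distinct edges at a vertex of $\mathcal V$ have non-commensurable stabilizers.
\end{enumerate}
\end{definition}

\begin{theorem}\label{teo:freiheit}
Let $\Lambda$ act cleanly on a tree $T$, and let $\psi:\Lambda\onto\Gamma$ be an epimorphism onto a non-abelian group in $\K$ that is injective on vertex stabilizers. If $\chi(\Lambda)\geq\chi(\Gamma)$, then $\psi$ is an isomorphism.
\end{theorem}
\begin{proof}
By \ref{K:kleinian} and \ref{K:euler}, $\Lambda$ has a finite $2$-dimensional classifying space. Suppose $N:=\ker\psi\neq1$. It acts freely on $T$, so the $\Gamma$-graph $Y:=T/N$ contains a circuit with distinct edges $y_0,\dots,y_m$. We identify stabilizers in $T$ with their images, which are the stabilizers in $Y$. Let $\mathcal L$ be the set of axes of non-trivial edge stabilizers of $Y$; it is empty in case (a).

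\textbf{Step 1: Choice of coefficients.}
Let $\ell_1,\dots,\ell_k$ represent the $\Gamma$-orbits in $\mathcal L$, and fix $p\in\Omega$. By Lemma \ref{lm:periods}\ref{itm:converge}, there are finite sets $F_i\subset\mathcal L-\{\ell_i\}$ with
\begin{equation}\label{eq:tail}
\sum_{\ell\in\mathcal L-(F_i\cup\{\ell_i\})}|q_\ell(p)|<|q_{\ell_i}(p)| .
\end{equation}
Choose a normal subgroup $\Gamma_0\lhd\Gamma$ of finite index such that:
\begin{enumerate}[label=(\arabic*)]
\item\label{itm:separate} $y_0$ is not $\Gamma_0$-equivalent to any of $y_1,\dots,y_m$;
\item\label{itm:independent} for each $i$ and each $\ell\in F_i$, generators of $\Stab_{\Gamma_0}(\ell_i)$ and $\Stab_{\Gamma_0}(\ell)$ are linearly independent in $H_1(\Gamma_0;\Q)$.
\end{enumerate}
Condition \ref{itm:separate} can be met because $\Stab_\Gamma(y_0)$ is separable. For \ref{itm:independent}, high powers of two elements with distinct axes freely generate a free group, which is a virtual retract by \ref{K:retract}. Both conditions persist in subgroups of finite index.

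Let $U\subset H_1(\Gamma_0;\Q)$ be the subspace, of dimension at most one, spanned by $\Stab_{\Gamma_0}(y_0)$. Call $\ell\in\mathcal L$ \emph{special} if $\Stab_{\Gamma_0}(\ell)$ maps into $U$, and call an edge special if its stabilizer has a special axis. These notions are $\Gamma_0$-invariant. If $\ell=h\ell_i$ is special, then by \ref{itm:independent} and normality no member of $hF_i$ is special. With $p_\ell:=hp$, inequality \eqref{eq:tail} gives
\begin{equation}\label{eq:dominant}
\sum_{\ell'\text{ special},\ \ell'\neq\ell}|q_{\ell'}(p_\ell)|<|q_\ell(p_\ell)| .
\end{equation}

There are finitely many $\Gamma_0$-orbits of edges in $Y$. So some homomorphism $f:\Gamma_0\to\Z$ vanishes on $U$ and is non-zero on the stabilizer of each non-special edge with infinite stabilizer. For a large prime $s$, the character $\xi:=\exp(2\pi i f/s)$ is non-trivial on all these stabilizers, and is trivial on the $\Gamma_0$-stabilizers of special axes. Put $\Lambda_0:=\psi^{-1}(\Gamma_0)$.

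\textbf{Step 2: $H^2(\Lambda_0;\g_\xi)=0$.}
A vertex stabilizer $A$ of $\Lambda_0$ satisfies $H^2(A;\g_\xi)=0$, by Lemma \ref{lm:vanishing} applied to its finite index subgroup $A\cap\ker\xi$. An edge stabilizer $C$ satisfies $H^1(C;\g_\xi)=0$ unless the edge is special. By the Mayer-Vietoris sequence it remains to prove the following. If $A$ is the $\Lambda_0$-stabilizer of a vertex in $\mathcal V$, and $C_1,\dots,C_t$ are the stabilizers of representatives of the $A$-orbits of special edges at this vertex, then
\[
H^1(A;\g_\xi)\longrightarrow\bigoplus_{j=1}^tH^1(C_j;\g_\xi)\cong\C^t
\]
is onto.

Let $\ell^j$ be the axis of $C_j$. Since the action is clean, $C_j=\Stab_A(\ell^j)$ and the $\ell^j$ lie in distinct $A$-orbits. So the axes $a\ell^j$, for $1\leq j\leq t$ and $aC_j\in A/C_j$, are special and pairwise distinct. Apply Lemma \ref{lm:periods}\ref{itm:class} at the points $p_{\ell^i}$. The resulting $t$ classes have period matrix
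\[
P_{ij}=\sum_{aC_j\in A/C_j}\xi(a)^{-1}q_{a\ell^j}(p_{\ell^i}).
\]
By \eqref{eq:dominant} this matrix is strictly diagonally dominant, and hence invertible.

\textbf{Step 3: Bending.}
Both $\Lambda_0$ and $\Gamma_0$ have finite $2$-dimensional classifying spaces and the same invariants $\g_\xi^{\Gamma_0}$, and $\chi(\Lambda_0)\geq\chi(\Gamma_0)$. Step 2 therefore gives
\[
\dim H^1(\Lambda_0;\g_\xi)=\dim\g_\xi^{\Gamma_0}-3\chi(\Lambda_0)
\leq\dim\g_\xi^{\Gamma_0}-3\chi(\Gamma_0)\leq\dim H^1(\Gamma_0;\g_\xi).
\]
Inflation $H^1(\Gamma_0;\g_\xi)\to H^1(\Lambda_0;\g_\xi)$ is injective, so it is onto. Consequently every cocycle $\Lambda_0\to\g_\xi$ vanishes on $N$.

Let $e$ be an oriented lift of $y_0$ to $T$. Its $\Lambda_0$-stabilizer fixes a vector $X\neq0$ of $\g_\xi$, because it is trivial or $y_0$ is special. Label each edge $he$, $h\in\Lambda_0$, by $hX$, label its reverse by $-hX$, and label all other edges by $0$. Fix a vertex $o$ over the circuit, and let $\beta(h)$ be the sum of the labels along the path from $o$ to $ho$. Then $\beta$ is a cocycle on $\Lambda_0$. The circuit lifts to a path from $o$ to $ho$ with $h\in N$, and \ref{itm:separate} gives $\beta(h)=\pm X\neq0$, a contradiction.
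\end{proof}

\subsection{Limit groups}
A \emph{limit sequence} consists of a finitely generated group $L$ and, for almost all $n$, epimorphisms $\varphi_n:L\onto\Gamma_n\in\K$, such that each non-trivial element of $L$ has non-trivial image for almost all $n$. We fix one, and write $A_n:=\varphi_n(A)$ for a subgroup $A\subset L$. If $A$ is finitely generated, the maps $A\onto A_n$ again form a limit sequence.

A group is \emph{CSA} if its maximal abelian subgroups are malnormal. In a CSA group, every subgroup with a non-trivial abelian normal subgroup is abelian. In particular, solvable subgroups are abelian.

\begin{lemma}\label{lm:csa}
The group $L$ is torsion-free and CSA, and its abelian subgroups are finitely generated.
\end{lemma}
\begin{proof}
The first two properties hold for each $\Gamma_n$ and are expressed by universal sentences, so they pass to $L$. Lifts of the $\Gamma_n$ to $\SL(\C)$ embed $L$ in $\SL(\C^\omega)$, where the ultrapower $\C^\omega$ is an algebraically closed field. No non-trivial element of $L$ has trace $\pm2$. Thus a given abelian subgroup becomes diagonal after conjugating $L$. The entries of $L$ lie in a finitely generated subring $R\subset\C^\omega$, so the subgroup embeds in $R^\times$. The unit group of a finitely generated integral domain is finitely generated \cite[Chapter 2, \S7]{Lan}.
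\end{proof}

\begin{lemma}\label{lm:jsj}
Suppose $L$ is non-abelian and freely indecomposable. Then $L$ is the fundamental group of a finite minimal graph of groups $\GG$, possibly a single vertex, with finitely generated vertex groups, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{itm:bipartite} each edge $e$ has a non-trivial group $C_e$, and joins a vertex $v$ with non-abelian group $A_v$ to a vertex $w$ with abelian group $B_w$;
\item\label{itm:maximal} in the Bass-Serre tree, the edges at a non-abelian vertex have pairwise distinct stabilizers, each maximal abelian in the vertex stabilizer;
\item\label{itm:rigid} no $A_v$ has an abelian splitting relative to its incident edge groups.
\end{enumerate}
\end{lemma}
\begin{proof}
By Guirardel-Levitt \cite[Theorem 9.5]{GL17}, a freely indecomposable, finitely generated, torsion-free CSA group has a JSJ tree over abelian subgroups. Its tree of cylinders \cite{GL11} is minimal, satisfies \ref{itm:bipartite} and \ref{itm:maximal}, and has the same non-abelian vertex stabilizers. Each of these is either elliptic in every abelian splitting of $L$, or is the group of a compact surface with the incident edge groups in boundary subgroups.

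A vertex of the first kind satisfies \ref{itm:rigid}, as otherwise we could refine the tree at that vertex. At a vertex of the second kind, every boundary component carries an edge, since $L$ is freely indecomposable. Cut the surface along two-sided curves into pairs of pants and M\"obius bands, and insert a cyclic vertex on each curve between two pairs of pants. This preserves \ref{itm:bipartite} and \ref{itm:maximal}. The group $\langle a,b\rangle$ of a pair of pants satisfies \ref{itm:rigid}, because it fixes a point in any tree in which $a$, $b$ and $ab$ are elliptic. The edge groups are finitely generated by Lemma \ref{lm:csa}, and hence so are the vertex groups.
\end{proof}

In the next two lemmas $A\subset L$ is a non-abelian subgroup with a finite generating set $S$. We let $\rho_n:A\to\PSL$ be $\varphi_n$ followed by a discrete faithful representation of $A_n$, and put
\[
d_n:=\inf_{x\in\HH}\max_{a\in S}d(x,\rho_n(a)x).
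\]

\begin{lemma}\label{lm:compactness}
Let $\mathcal C$ be a finite family of abelian subgroups of $A$, with chosen finite generating sets. Let $l_n$ be the largest translation length under $\rho_n$ of these generators, or $0$ if there are none. If $A$ has no abelian splitting relative to $\mathcal C$, then $\lim d_n/(1+l_n)<\infty$.
\end{lemma}
\begin{proof}
Suppose not. Rescale $\HH$ by $1/d_n$, and base it at points that nearly realize $d_n$. In the limit, $A$ acts without a global fixed point on an $\mathbb R$-tree; see Bestvina \cite{Bes} and Paulin \cite{Pau}. Let $T$ be its minimal subtree. Since $l_n/d_n\to0$, every member of $\mathcal C$ fixes a point of $T$.

Arc stabilizers are abelian, by the usual argument. An arc is a limit of segments of length comparable to $d_n$, whose endpoints are moved $o(d_n)$ by any given element fixing the arc. Near the midpoint of the segment, such an element differs from a screw motion about the segment by an error exponentially small in $d_n$. Screw motions about one line commute, so a commutator of two such elements moves the midpoint by an amount tending to $0$. By the Margulis lemma any two such commutators commute in almost all $A_n$, and hence in $A$. The arc stabilizer is thus solvable, and so abelian.

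By Lemma \ref{lm:csa}, arc stabilizers are finitely generated, satisfy the ascending chain condition, and are not properly contained in conjugates of themselves. These are the hypotheses of Guirardel's theorem \cite[Theorem 5.1 and Corollary 5.2]{Gui}. It says that either $T$ is a line, or $A$ splits over an extension of a cyclic group by a subgroup fixing an arc. We use its relative form, in which the finitely many elliptic subgroups in $\mathcal C$ remain elliptic. If $T$ is a line, then $A$ is solvable, and hence abelian. Otherwise the edge group is solvable, and hence abelian. Either case contradicts our assumptions.
\end{proof}

\begin{lemma}\label{lm:algebraic_limit}
Suppose $\lim d_n<\infty$.
\begin{enumerate}[label=(\roman*)]
\item\label{itm:discrete} After conjugation, the $\rho_n$ converge to a discrete faithful representation $\rho$.
\item\label{itm:semicontinuity} $r(A_n)\leq r(A)$ for almost all $n$.
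\item\label{itm:injective} If $A$ contains no $\Z^2$ and $r(A_n)=r(A)$ for almost all $n$, then $\varphi_n|_A$ is injective for almost all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{itm:discrete}: A limit $\rho$ exists by compactness. Let $O\subset\PSL$ be the open set of isometries moving a base point less than the Margulis constant. Any two elements of $\rho^{-1}(O)$ commute in almost all $A_n$, and hence in $A$. Let $J$ be the identity component of the closure of $\rho(A)$. The normal subgroup $\rho^{-1}(J)$ is generated by its elements in $\rho^{-1}(O)$, so it is abelian. Since $A$ is non-abelian and CSA, $\rho^{-1}(J)$ is trivial. Thus $\rho$ is faithful and discrete.

\ref{itm:semicontinuity}: Both $A$ and $A_n$ are infinite fundamental groups of compact orientable irreducible $3$-manifolds. By Lott-L\"uck \cite{LoLu}, their first $\ell^2$-Betti numbers are $r(A)-1$ and $r(A_n)-1$. The $A_n$ converge to $A$ as marked groups, and the first $\ell^2$-Betti number is upper semicontinuous on the space of marked groups by Pichot \cite{Pic}. The claim follows, as the numbers are integers.

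\ref{itm:injective}: Here $r(A)\geq2$, so $\HH/\rho(A)$ is not closed and $A\in\K$. Take an aspherical presentation of $A$, of deficiency $r(A)$. By Lemma \ref{lm:vanishing}, the map defined by its relators is a submersion at $\rho$. So $\rho$ has a connected neighborhood $\mathcal U$ in $\Hom(A,\PSL)$ that is a complex manifold of dimension $3r(A)$. By \ref{K:euler}, the closed subvariety $\Hom(A_n,\PSL)$ has dimension at least $3r(A_n)=3r(A)$ at each of its points. For almost all $n$ it meets $\mathcal U$ at $\rho_n$, and therefore contains $\mathcal U$. Thus the faithful representation $\rho$ factors through $A_n$.
\end{proof}

\subsection{Proof of Main Theorems}
A limit sequence is \emph{tight} if $b_1(L)\leq r(\Gamma_n)$ for almost all $n$. By \ref{K:euler}, we then have $b_1(L)=b_1(\Gamma_n)=r(\Gamma_n)$, and $\varphi_n$ is an isomorphism on $H_1(\,\cdot\,;\Q)$.

\begin{lemma}\label{lm:tight}
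In a tight limit sequence, $\varphi_n$ is injective for almost all $n$.
\end{lemma}
\begin{proof}
Choose a counterexample that minimizes the pair $(b_1(L),|\mathrm{Tors}\,H_1(L)|)$ lexicographically. All assertions involving $n$ are made for almost all $n$.

If $L$ is abelian, then $\Gamma_n$ is cyclic, so $L$ is free abelian of rank $r(\Gamma_n)\leq1$ and $\varphi_n$ is injective. Hence $L$ and $\Gamma_n$ are non-abelian.

Suppose $L=P*P'$ with $P,P'\neq1$. Then
\[
r(P_n*P'_n)=r(P_n)+r(P_n')\leq b_1(P)+b_1(P')=b_1(L)=r(\Gamma_n).
\]
By Theorem \ref{teo:freiheit}, $\Gamma_n=P_n*P_n'$, so equality holds and the sequences for $P$ and $P'$ are tight. Both groups have positive first Betti number, smaller than $b_1(L)$. By minimality $\varphi_n$ is injective on each, and hence on $L$. So $L$ is freely indecomposable, and we take $\GG$ from Lemma \ref{lm:jsj}. Write $A_{v,n}:=\varphi_n(A_v)$.

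\textbf{Step 1: The splitting descends to $\Gamma_n$.}
Replace every group in $\GG$ by its image under $\varphi_n$, and let $T_n$ be the Bass-Serre tree of the result. The $A_{v,n}$ are non-abelian, and all other vertex and edge groups are infinite cyclic. The edges of $T_n$ with stabilizer in a given commensurability class form a subtree, called a \emph{cylinder}. Each abelian vertex lies in just one cylinder. Join each non-abelian vertex to the cylinders containing it. This gives a tree, and a new finite graph of groups whose vertex groups are the $A_{v,n}$ and the stabilizers of cylinders. Its edge groups are maximal cyclic in the $A_{v,n}$.

The stabilizer of a cylinder commensurates an edge group, so its image in $\Gamma_n$ is infinite cyclic. Replace it by this image, and call the resulting graph of groups $\GG_n$. Its fundamental group $\Lambda_n$ acts cleanly on the Bass-Serre tree, with $\mathcal V$ the set of non-abelian vertices, and $\varphi_n$ factors as $L\onto\Lambda_n\onto\Gamma_n$. Since $\Lambda_n$ has a finite $2$-dimensional classifying space,
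\[
1-\chi(\Lambda_n)\leq b_1(\Lambda_n)\leq b_1(L)=r(\Gamma_n).
\]
Theorem \ref{teo:freiheit} gives $\Lambda_n=\Gamma_n$. In particular,
\begin{equation}\label{eq:additive}
b_1(L)-1=r(\Gamma_n)-1=\sum_v\big(r(A_{v,n})-1\big).
\end{equation}

\textbf{Step 2: $\GG_n$ is minimal.}
Otherwise some cylinder $Z$ gives a vertex of valence one in $\GG_n$ whose group equals its edge group. This means that $\Stab(Z)$ is transitive on the non-abelian vertices of $Z$, and that it maps into the group $A_{v,n}$ of one of them. Let $w$ be a vertex of $\GG$ represented by an abelian vertex of $Z$ adjacent to that one. As $\GG$ is finite, we may take $v,w$ independent of $n$. All edges at $w$ end at $v$. Delete $w$ and these edges from $\GG$, and let $L'\subset L$ be the group of the remaining connected graph of groups.

Now $L$ is generated by $L'$, $B_w$, and stable letters for all but one of the edges at $w$. The group $B_w$ stabilizes $Z$. Each stable letter, or its inverse, carries the chosen vertex over $v$ to a vertex of $Z$. So $\varphi_n$ sends $B_w$ and the stable letters into $A_{v,n}$, and $\varphi_n(L')=\Gamma_n$. By tightness, $H_1(L';\Q)\to H_1(L;\Q)$ is onto. Hence there are no such stable letters, $L=L'*_{C_e}B_w$, and $B_w/C_e$ is finite. It is non-trivial, since $\GG$ is minimal.

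The map $H_1(L')\to H_1(L)$ is injective with cokernel $B_w/C_e$. Both groups map onto $H_1(\Gamma_n)/\mathrm{Tors}$, with kernel their torsion subgroup. So $L'$ has the same first Betti number as $L$ and less torsion, and by minimality $\varphi_n$ is injective on $L'$. Take $b\in B_w-C_e$ and $m\geq1$ with $b^m\in C_e$. Then $\varphi_n(b)=\varphi_n(a)$ for some $a\in A_v$. By injectivity, $a$ commutes with $C_e$ and $a^m=b^m$. Since $C_e$ is maximal abelian in $A_v$, we get $a\in C_e\subset B_w$. As $B_w$ is torsion-free abelian, $b=a\in C_e$, a contradiction.

\textbf{Step 3: If $\GG$ has an edge, then $\Gamma_n$ is one-ended.}
A finitely generated graph of groups with infinite cyclic edge groups is one-ended if every vertex group is freely indecomposable relative to its incident edge groups; see Wilton \cite[Theorem 18]{Wil}. So if the claim fails, some $A_{v,n}$ is a non-trivial free product in which each incident edge group is conjugate into a factor.

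Fix convex cocompact representations of the two factors as in \ref{K:kleinian}, and move them far apart by conjugation. Klein's combination theorem yields discrete faithful representations of $A_{v,n}$. In these the translation lengths of elements of edge groups stay fixed, while that of a product of non-trivial elements of the two factors tends to infinity. We can thus arrange $d_n\geq n(1+l_n)$ for $A=A_v$ and its incident edge groups. This contradicts Lemmas \ref{lm:jsj}\ref{itm:rigid} and \ref{lm:compactness}.

\textbf{Step 4: The vertex groups converge.}
Let $M_n=(\HH\cup\Omega)/\Gamma_n$ be a compact manifold given by \ref{K:kleinian}. Suppose $\GG$ has an edge. Then $\partial M_n$ is incompressible by Step 3. The standard transversality construction \cite[\S2.3]{CS} gives a two-sided incompressible surface in $M_n$ dual to $\GG_n$, with no spheres or disks. Its components have cyclic fundamental groups, so they are annuli. By Step 2 every edge of $\GG_n$ is dual to at least one of them. Hence there are disjoint essential simple closed curves in $\partial M_n$ such that each non-trivial element of each $\varphi_n(C_e)$ has a non-trivial power conjugate to a power of one of these curves.

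By Ahlfors-Bers theory, we may deform $\Gamma_n$ quasiconformally so that these curves are as short as we like in the Poincar\'e metric on $\partial M_n$. By Bers' inequality \cite{Ber70}, their translation lengths in $\HH$ are at most twice their lengths on $\partial M_n$. So we can choose the representation of $\Gamma_n$ with $l_n\leq1$ at every vertex $v$. If $\GG$ has no edge, any choice will do. By Lemma \ref{lm:compactness}, Lemma \ref{lm:algebraic_limit} applies to every $A_v$. Thus $A_v$ is a Kleinian group and
\begin{equation}\label{eq:drop}
2\leq r(A_{v,n})\leq r(A_v).
\end{equation}

\textbf{Step 5: Counting.}
Let $M_v$ be a compact core for $A_v$, and $t_v$ the number of its torus boundary components. This is the number of conjugacy classes of maximal abelian subgroups of rank two in $A_v$, and no abelian subgroup has larger rank. By \eqref{eq:drop}, $\partial M_v$ also has a component of higher genus. Hence $b_2(M_v)\geq t_v$, and $b_1(A_v)\geq r(A_v)+t_v$. Let $t_v'$ be the number of edges at $v$ whose group has rank two. By Lemma \ref{lm:jsj}\ref{itm:maximal}, $t_v'\leq t_v$. The Mayer-Vietoris sequence of $\GG$ gives
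\begin{align*}
b_1(L)-1&\geq\sum_v\big(b_1(A_v)-1\big)+\sum_w(\rk B_w-1)-\sum_e(\rk C_e-1)\\
&\geq\sum_v\big(r(A_v)-1\big)+\sum_w(\rk B_w-1)+\sum_v(t_v-t_v').
\end{align*}
Comparing with \eqref{eq:additive} and \eqref{eq:drop}, we find that every $B_w$ is cyclic, and that $r(A_v)=r(A_{v,n})$ and $t_v=t_v'$ for every $v$. The edge groups are then cyclic, so $t_v=t_v'=0$.

By Lemma \ref{lm:algebraic_limit}\ref{itm:injective}, $\varphi_n$ is injective on each $A_v$. It is also injective on each $B_w\cong\Z$. The action of $L$ on the Bass-Serre tree of $\GG$ is clean by Lemma \ref{lm:jsj}\ref{itm:maximal}, and $\chi(L)=\chi(\Gamma_n)$ by \eqref{eq:additive}. So $\varphi_n$ is injective by Theorem \ref{teo:freiheit}, contrary to the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Suppose $N_1,N_2,\dots$ are distinct normal subgroups of $G$ with $\Gamma_n:=G/N_n\in\K$ and $r(\Gamma_n)=g$. Let $N_\omega$ consist of the elements that lie in almost all $N_n$, and put $L:=G/N_\omega$. The set $\Hom(G,\SL(\C))$ is an affine algebraic set. By Hilbert's basis theorem, there is a finite set $F\subset N_\omega$ such that every representation killing $F$ kills $N_\omega$. Each $\Gamma_n$ embeds in $\SL(\C)$, and almost all $N_n$ contain $F$. So almost all $N_n$ contain $N_\omega$.

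The induced maps $L\onto\Gamma_n$ form a limit sequence, which is tight because $b_1(L)\leq b_1(G)=g$. By Lemma \ref{lm:tight}, $N_n=N_\omega$ for infinitely many $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
We have $b_1(\pi(V))=g$, and we may assume $g\geq2$. Only finitely many compact orientable irreducible $3$-manifolds with non-empty boundary have a given fundamental group; see Swarup \cite{Swa}. So \ref{itm:exteriors} follows from Theorem \ref{teo:main}.

For \ref{itm:knots}, it suffices by Theorem \ref{teo:main} to show that the kernel determines the target. Let $f_1,f_2$ realize $V\succeq W_1$ and $V\succeq W_2$, and suppose they induce epimorphisms with the same kernel. They define an isomorphism $\theta:\pi(W_1)\to\pi(W_2)$ and an orientation-preserving homeomorphism $h:W_1\to W_2$ whose restriction to the boundary is compatible with $\theta$. As $E(W_2)$ is aspherical, $h|_{\partial W_1}$ extends to a map $E(W_1)\to E(W_2)$ inducing $\theta$. A homotopy equivalence between such manifolds that is a homeomorphism on the boundary is homotopic, relative to the boundary, to a homeomorphism. This is Waldhausen's theorem, in the form \cite[Theorem 13.6]{Hem}. Together with $h$, the homeomorphism gives an equivalence between $W_1$ and $W_2$.
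\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:amalgam}]
The subgroup $C$ is malnormal in $A$. So the action of $A*_CB$ on its Bass-Serre tree is clean, with $\mathcal V$ the orbit of the vertex fixed by $A$. Since $\chi(A*_CB)=\chi(A)+\chi(B)$, Theorem \ref{teo:freiheit} applies.
\end{proof}

\subsection{Extension}
The proof of Theorem \ref{teo:main} uses only that the quotients lie in $\K$ and satisfy $r=b_1(G)$. A manifold with connected boundary of genus $g$ has $r=g$, so the embedding in $\sphere$ can be dispensed with.

\begin{theorem}\label{teo:extension}
Let $G$ be finitely generated with $b_1(G)=g\geq2$. Consider the epimorphisms $G\onto\pi_1(M)$, where $M$ ranges over the compact orientable irreducible $3$-manifolds that have connected boundary of genus $g$ and contain no incompressible torus. Only finitely many kernels, and only finitely many manifolds $M$, occur. If $M$ is hyperbolic with totally geodesic boundary, there are only finitely many epimorphisms $G\onto\pi_1(M)$ up to conjugation.
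\end{theorem}
\begin{proof}
The first assertion is proved as Theorem \ref{teo:main} and Corollary \ref{cor:finite}\ref{itm:exteriors}. Two epimorphisms onto $\pi_1(M)$ with the same kernel differ by an automorphism. When $M$ is hyperbolic with totally geodesic boundary, $\mathrm{Out}(\pi_1(M))$ is finite by Mostow rigidity.
\end{proof}

\begin{remark}\label{rem:toroidal}
Atoroidality of the targets is used throughout, since it provides the Kleinian structures behind Lemmas \ref{lm:periods} and \ref{lm:compactness}. Question \ref{ques:simon} remains open for toroidal targets of genus at least two. The argument also gives no explicit bound on the number of kernels.
\end{remark}

\end{document}
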